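# Sharp inequalities for coherent states via Cauchy's formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the generalized Wehrl inequality, including the characterization of its optimizers, for the Heisenberg group, SU(2), SU(1,1) and the affine group. Earlier proofs covering all of these cases rely on the co-area formula and on the isoperimetric theorems for the plane, the sphere and the hyperbolic plane. Ours uses Cauchy's formula, the bathtub principle and the Schwarz inequality. For SU(2) we also give a second proof, by induction on the spin.

## 1. Introduction and main results

A family of coherent states turns every quantum state into a density on a classical phase space, and one may ask how concentrated this density can be. For the Heisenberg group, Wehrl [We] conjectured that its entropy is smallest when the state is itself coherent. Lieb [Li] proved this, and Carlen [Ca] showed that there are no other minimizers. Lieb and Solovej [LiSo] replaced the entropy by a general convex functional and treated SU(2). Kulikov [Ku], building on work of Nicola and Tilli [NiTi], treated SU(1,1) and the affine group. The optimizers for all convex functionals were determined by Frank [Fr] and, independently, by Kulikov, Nicola, Ortega-Cerdà and Tilli [KNOT]. Our aim is to simplify the proof of the resulting theorem.

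We consider four families of unit vectors $\psi_\xi$, indexed by a measure space $(X,\nu)$. To each we attach three parameters $(\kappa,N,c)$.

1. *The Heisenberg group.* For $\hbar>0$ and $(p,q)\in\mathbb R^2$, let $\psi_{p,q}(x)=(\pi\hbar)^{-1/4}e^{-(x-q)^2/(2\hbar)+ipx/\hbar}$ in $L^2(\mathbb R)$. Here $d\nu=dp\,dq$ and $(\kappa,N,c)=(0,1,2\pi\hbar)$.

2. *SU(2).* In the representation of spin $J\in\{\frac12,1,\dots\}$ with generators $S$, let $\psi_\omega$, $\omega\in\mathbb S^2$, be a lowest eigenvector of $\omega\cdot S$. Here $\nu$ is surface measure and $(\kappa,N,c)=(1,2J,4\pi)$.

3. *SU(1,1).* In the discrete series representation with parameter $K\in\{1,\frac32,\dots\}$ and generators $K_0,K_1,K_2$, let $\psi_z$, $z\in\mathbb D$, be a lowest eigenvector of $(1+|z|^2)K_0-2(\operatorname{Re}z)K_1-2(\operatorname{Im}z)K_2$. Here $d\nu=(1-|z|^2)^{-2}dA$, where $dA$ is Lebesgue measure, and $(\kappa,N,c)=(-1,2K,\pi)$.

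4. *The affine group.* For $\beta>\frac12$ and $(a,b)\in\mathbb R_+\times\mathbb R$, let $\psi_{a,b}(x)=(2a)^\beta\Gamma(2\beta)^{-1/2}x^{\beta-1/2}e^{-ax+ibx}$ in $L^2(\mathbb R_+)$. Here $d\nu=a^{-2}da\,db$ and $(\kappa,N,c)=(-1,2\beta,4\pi)$.

**Theorem 1.** *Consider any of these families and a convex function $\Phi:[0,1]\to\mathbb R$. Then*
$$
\sup_{\|\psi\|=1}\int_X\Phi\big(|\langle\psi_\xi,\psi\rangle|^2\big)\,d\nu(\xi)=\frac cN\int_0^1\Phi(s)\,s^{\frac\kappa N-1}\,ds ,
$$
*and every vector $e^{i\theta}\psi_{\xi_0}$ is a maximizer. There are no other maximizers if the supremum is finite and $\Phi$ is not affine on $(0,1)$.*

This comprises Theorems 1, 4, 6 and 8 of [Fr]. The values $\Phi(0)$ and $\Phi(1)$ do not affect the integrals, so the non-affinity assumption must refer to the open interval. The proof also gives the version for mixed states.

**Corollary 2.** *The supremum is unchanged if $|\langle\psi_\xi,\psi\rangle|^2$ is replaced by $\langle\psi_\xi,\rho\psi_\xi\rangle$ with $\rho\ge0$ and $\operatorname{Tr}\rho=1$. If it is finite and $\Phi$ is not affine on $(0,1)$, the only maximizers are $\rho=|\psi_{\xi_0}\rangle\langle\psi_{\xi_0}|$.*

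The simplest earlier proof of the full theorem that we know is that of [KNOT]. Like [NiTi, Ku, Fr], it follows Talenti's method [Ta]. Sard's theorem, the co-area formula and Green's theorem are used to estimate the lengths of the level curves of the density. The isoperimetric theorem of the relevant surface then gives a differential inequality for the distribution function, which is compared with that of a coherent state.

Other methods apply to individual groups. For the Heisenberg group, see the transport proof in [DPSh] and the variational analysis in [Ra]. For SU(2), there are proofs by quantum channels and a semiclassical limit [LiSo, Ab], for which the cases of equality need a separate argument [NiRiTi].

Our proof involves no level curves and needs no regularity of the distribution function. We average Cauchy's formula over superlevel sets and apply the Schwarz inequality. This bounds from below the mass of the density on a sublevel set (Proposition 6), and the theorem follows by integrating a linear differential inequality. One computation covers all three geometries.

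Several ingredients are borrowed. Proposition 6 is an integrated form of the differential inequality in [NiTi, Ku, Fr, KNOT]; our contribution is its direct proof. Identity (6) is a variant of an identity of Carlen [Ca]. The geometric input is Lemma 5, whose planar case and bathtub proof are due to Ahlfors and Beurling [AhBe]. That estimate is known to imply the planar isoperimetric inequality [GaKh], but it concerns arbitrary measurable sets and takes only a few lines to prove.

In Section 3 we show that for SU(2) even Lemma 5 can be avoided.

## 2. Inequalities for analytic functions

### 2.1. Definitions and main result

We distinguish three cases:

- Case 1: $\kappa=0$ and $N=1$.
- Case 2: $\kappa=1$ and $N\ge1$ is an integer.
- Case 3: $\kappa=-1$ and $N>1$ is real.

Put
$$
\lambda(z):=1+\kappa|z|^2,\qquad \Omega:=\{z\in\mathbb C:\lambda(z)>0\},\qquad dm:=\frac{dA}{\pi\lambda^2}.
$$
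Let $W(z):=e^{-|z|^2}$ in Case 1 and $W:=\lambda^{-\kappa N}$ otherwise. Let $\mathcal H$ be the space of analytic functions $f$ on $\Omega$ with
$$
\|f\|^2:=(N+\kappa)\int_\Omega|f|^2W\,dm<\infty .
$$
In the three cases this is the Fock space, the space of polynomials of degree at most $N$, and a weighted Bergman space. The monomials in $\mathcal H$ form an orthogonal basis, and the normalized reproducing kernels are
$$
F_w(z)=W(w)^{1/2}e^{\bar wz}\quad(\kappa=0),\qquad F_w(z)=W(w)^{1/2}(1+\kappa\bar wz)^{\kappa N}\quad(\kappa=\pm1).
$$
In Case 2 we also set $F_\infty(z):=z^N$. Let $\mathcal M$ be the set of all functions $e^{i\theta}F_w$.

Up to a dilation in Case 1, the following is [Fr, Theorem 10].

**Theorem 3.** *Let $\Phi:[0,1]\to\mathbb R$ be convex and let $f\in\mathcal H$ with $\|f\|=1$. Then*
$$
\int_\Omega\Phi(|f|^2W)\,dm\le\frac1N\int_0^1\Phi(s)\,s^{\frac\kappa N-1}\,ds ,
$$
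*with equality if $f\in\mathcal M$. The inequality is strict for $f\notin\mathcal M$, provided that the right side is finite and $\Phi$ is not affine on $(0,1)$.*

### 2.2. Proof of Theorem 3

For an integrable function $u\ge0$ and $t>0$, we write
$$
\mu_u(t):=m(\{u>t\}),\qquad M_u(t):=\int_\Omega\min\{u,t\}\,dm=\int_0^t\mu_u(s)\,ds .
$$
The disk $\{|z|<r\}$ has measure $r^2/\lambda(r)$. Hence, for $0<t<1$, $\mu_W(t)$ equals $-\ln t$ in Case 1 and $\kappa(1-t^{\kappa/N})$ otherwise. In all cases,
$$
-Nt\,\mu_W'(t)=t^{\kappa/N}=1-\kappa\mu_W(t). \tag{1}
$$
In particular, the right side in Theorem 3 equals $\int_\Omega\Phi(W)\,dm$.

For $z\in\Omega$, the map
$$
\varphi_z(w):=\frac{z-w}{1+\kappa\bar zw}
$$
is an involution of $\Omega$ (in Case 2, of the Riemann sphere). It preserves $m$, since $\lambda\circ\varphi_z=|\varphi_z'|\,\lambda$.

We first collect some standard facts.

**Lemma 4.** *Let $\|f\|=1$, $u:=|f|^2W$ and $T:=\sup u$. If $f\in\mathcal M$, then $\mu_u=\mu_W$, and otherwise $T<1$. The sets $\{u\ge t\}$, $t>0$, are compact in $\Omega$, in Case 2 after a suitable rotation of the sphere.*

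*Proof.* We have $u(w)=|\langle F_w,f\rangle|^2\le\|f\|^2$. In Cases 1 and 3, $u$ tends to zero as $|z|\to\infty$ or $|z|\to1$, respectively. Indeed, this holds for polynomials, and the preceding bound extends it to all $f$ by density. In Case 2, $u$ extends continuously to the sphere. Thus $T$ is always attained, and the equality case of the Schwarz inequality shows that $T=1$ only for $f\in\mathcal M$.

The identities $|F_w|^2W=W\circ\varphi_w$ and $|F_\infty(z)|^2W(z)=W(1/z)$ give $\mu_u=\mu_W$ for $f\in\mathcal M$.

In Case 2, a rotation $R(z)=(\alpha z-\bar\beta)/(\beta z+\bar\alpha)$, with $|\alpha|^2+|\beta|^2=1$, preserves $m$. Moreover, $u\circ R$ is the function associated with $(\beta z+\bar\alpha)^Nf(R(z))\in\mathcal H$. The function $u$ vanishes at the roots of $f$, and at $\infty$ if $\deg f<N$. So it has a zero on the sphere, which we rotate to $\infty$. ∎

Next we prove the Ahlfors–Beurling estimate in the three geometries.

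**Lemma 5.** *Let $E\subset\Omega$ be measurable with $0<a:=m(E)<m(\Omega)$. Then, for every $z\in\Omega$,*
$$
\left|\int_E\frac{dm(w)}{\varphi_z(w)}\right|\le\sqrt{a(1-\kappa a)} .
$$

*Proof.* Let $r:=\sqrt{a/(1-\kappa a)}$, so that the disk $E^*:=\{|w|<r\}$ has measure $a$. The set $E':=\varphi_r(e^{i\theta}\varphi_z(E))$ also has measure $a$. For a suitable $\theta$, a change of variables shows that the left side equals $\int_{E'}h\,dm$, where
$$
h(w):=\operatorname{Re}\frac1{\varphi_r(w)}=\frac{1-\kappa r^2}{2r}+\frac{\lambda(r)}{2r}\,\frac{r^2-|w|^2}{|r-w|^2}.
$$
The first term is constant, and the second is positive exactly on $E^*$. Hence $\int_{E'}h\,dm\le\int_{E^*}h\,dm$. Since $h$ is harmonic in $E^*$ and $m$ is radial, the last integral equals $a\,h(0)=a/r$. ∎

The main step is the following bound.

**Proposition 6.** *Let $u$ and $T$ be as in Lemma 4. Then, for $0<t<T$,*
$$
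t-\kappa M_u(t)\le N\int_{\{u\le t\}}u\,dm . \tag{2}
$$

By (1), equality holds in (2) for $u=W$.

*Proof.* By Lemma 4 we may assume that $\{u\ge s\}$ is compact for every $s>0$. We write $\mu=\mu_u$, $\partial=\frac12(\partial_x-i\partial_y)$ and $\bar\partial=\frac12(\partial_x+i\partial_y)$. Since $\ln|f|$ is harmonic away from the zeros of $f$,
$$
\lambda^2\,\partial\bar\partial\ln u=-N\qquad\text{on }\{u>0\}. \tag{3}
$$
Direct computation also gives
$$
\frac1{\lambda(z)\varphi_z(w)}=\frac1{z-w}-\frac{\kappa\bar z}{\lambda(z)},\qquad \bar\partial\,\frac{\bar z}{\lambda}=\frac1{\lambda^2}. \tag{4}
$$

*Step 1. Two integrations by parts.* Let $b$ be a bounded Borel function on $[0,\infty)$ that vanishes near $0$, and let $B(s):=\int_0^sb$. Then $B(u)$ is Lipschitz with compact support in $\{u>0\}$, and
$$
\bar\partial B(u)=b(u)\,\bar\partial u\quad\text{a.e.},\qquad \int_\Omega B(u)\,dm=\int_0^\infty b\,\mu\,ds. \tag{5}
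$$
(In the first formula, both sides vanish where $\nabla u=0$, and elsewhere $u$ is a local coordinate. The second is Fubini's theorem.)

Integrating $\bar\partial B(u)$ against $\partial\ln u$ and using (3), we get
$$
\int_\Omega b(u)\,\frac{\lambda^2|\bar\partial u|^2}{u}\,dm=N\int_0^\infty b\,\mu\,ds. \tag{6}
$$
Next recall the Cauchy–Pompeiu formula
$$
g(w)=-\frac1\pi\int_{\mathbb C}\frac{\bar\partial g(z)}{z-w}\,dA(z),
$$
valid for compactly supported Lipschitz functions $g$. Taking $g=B(u)$ and using (4), we get, for every $w\in\Omega$,
$$
-\int_\Omega b(u(z))\,\frac{\lambda(z)\,\bar\partial u(z)}{\varphi_z(w)}\,dm(z)=B(u(w))-\kappa\int_0^\infty b\,\mu\,ds. \tag{7}
$$

*Step 2. Averaging over $w$.* Fix $0<\varepsilon<t$ and put
$$
S:=\{\varepsilon<u<t\},\qquad I:=\int_\varepsilon^t(1-\kappa\mu(s))\,ds .
$$
On $[\varepsilon,t]$ we have $0<\mu(t)\le\mu\le\mu(\varepsilon)<m(\Omega)$. In particular, $1-\kappa\mu>0$ there and $I>0$.

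For each $w$, apply (7) with $b(s)=\mathbb 1_{\{\varepsilon<s<t\}}\mathbb 1_{\{s<u(w)\}}/\mu(s)$. The right side becomes
$$
\int_\varepsilon^t\mathbb 1_{\{s<u(w)\}}\,\frac{1-\kappa\mu(s)}{\mu(s)}\,ds,
$$
and its integral with respect to $dm(w)$ is $I$. Therefore
$$
I=-\int_S\frac{\lambda(z)\,\bar\partial u(z)}{\mu(u(z))}\left(\int_{\{u>u(z)\}}\frac{dm(w)}{\varphi_z(w)}\right)dm(z).
$$
Fubini's theorem applies because $z$ and $w$ lie in the compact set $\{u\ge\varepsilon\}$ and the integrand is $O(|z-w|^{-1})$.

The inner integral is over a set of measure $\mu(u(z))$. We now use Lemma 5, the Schwarz inequality, and (6) with $b=\mathbb 1_{(\varepsilon,t)}(1-\kappa\mu)/\mu$. This gives
$$
I\le\int_S\lambda\,|\bar\partial u|\,\sqrt{\frac{1-\kappa\mu(u)}{\mu(u)}}\;dm\le\left(\int_Su\,dm\right)^{1/2}(NI)^{1/2}.
$$
Thus $I\le N\int_Su\,dm$, and (2) follows as $\varepsilon\to0$. ∎

*Proof of Theorem 3.* Let $u=|f|^2W$. If $f\in\mathcal M$, equality holds by Lemma 4 and (1). Assume therefore that $f\notin\mathcal M$, so that $T<1$.

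*Step 1.* We claim that
$$
D(t):=M_u(t)-M_W(t)>0\qquad\text{for }0<t<1. \tag{8}
$$
For $T\le t<1$ this is clear, since then $M_u(t)=(N+\kappa)^{-1}=M_W(1)>M_W(t)$.

For $t<T$, the integral in (2) equals $M_u(t)-t\mu_u(t)$. Subtracting from (2) the corresponding equality for $W$, we obtain
$$
Nt\,D'(t)\le(N+\kappa)D(t)\qquad\text{for a.e. }t\in(0,T).
$$
Since $D$ is absolutely continuous, $t^{-1-\kappa/N}D(t)$ is nonincreasing on $(0,T]$. It is positive at $T$, which proves (8).

*Step 2.* Since $0<u<1$ and $0<W<1$ almost everywhere, we may assume that $\Phi$ is continuous on $[0,1]$. We may also assume that $\Phi(0)=0$. In Case 2 this is achieved by subtracting a constant. In Cases 1 and 3, $m(\Omega)=\infty$ while the superlevel sets have finite measure. So if $\Phi(0)\neq0$, both sides of the inequality are infinite with the sign of $\Phi(0)$, and there is nothing to prove.

Now $\Phi''$ is a nonnegative measure on $(0,1)$, and the Green's function of the interval gives
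$$
\Phi(s)=\Phi(1)\,s-\int_{(0,1)}\big(\min\{s,t\}-st\big)\,\Phi''(dt).
$$
The integrand is nonnegative, so by Tonelli's theorem
$$
\int_\Omega\Phi(u)\,dm=\frac{\Phi(1)}{N+\kappa}-\int_{(0,1)}\Big(M_u(t)-\frac t{N+\kappa}\Big)\,\Phi''(dt). \tag{9}
$$
The same formula holds for $W$. By (8), $\int\Phi(u)\,dm\le\int\Phi(W)\,dm$, and the inequality is strict if the right side is finite and $\Phi''\ne0$. ∎

### 2.3. Extension to density matrices

Let $\rho=\sum_np_n|f_n\rangle\langle f_n|$, where the $f_n\in\mathcal H$ are orthonormal, $p_n>0$ and $\sum_np_n=1$. Set $u_n:=|f_n|^2W$ and
$$
u(w):=\langle F_w,\rho F_w\rangle=\sum_np_nu_n(w).
$$

**Corollary 7.** *Theorem 3 holds with this $u$ in place of $|f|^2W$, and with the condition $f\in\mathcal M$ replaced by $\rho=|F_w\rangle\langle F_w|$ for some $w$.*

*Proof.* By the concavity of $\min\{\cdot,t\}$, Lemma 4 and (8),
$$
M_u(t)\ge\sum_np_nM_{u_n}(t)\ge M_W(t).
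$$
Suppose that $M_u(t)=M_W(t)$ for some $t\in(0,1)$. Equality in the second inequality forces every $f_n$ to lie in $\mathcal M$. The sets $\{u_n>t\}$ are then geodesic disks of a common radius. Equality in the first inequality forces the open sets $\{u_n>t\}\cap\{u_k<t\}$ to be null, hence empty. So the disks have the same center and the $f_n$ are proportional. By orthogonality, there is only one of them.

For every other $\rho$ we therefore have (8), and Step 2 of the preceding proof applies unchanged. ∎

## 3. A second proof for SU(2)

This section is not needed for the main results. We reprove (8) in Case 2 without Lemma 5 or Proposition 6. The channels in [LiSo, Ab] raise the spin and require a limit. We lower the spin instead, by a partial trace, so that a finite induction suffices. The argument can be viewed as a discrete analogue of the heat flow considered in [DPSh].

For an integer $N\ge0$, let $\mathcal U_N$ be the set of finite sums
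$$
u=\lambda^{-N}\sum_j|f_j|^2,\qquad \deg f_j\le N,\qquad (N+1)\int u\,dm=1 .
$$
This class is rotation invariant, and its members are smooth on the sphere and bounded by $1$. Let $L:=\lambda^2\partial\bar\partial$ be the spherical Laplacian. Since $\ln\sum_j|f_j|^2$ is subharmonic, $L\ln u\ge-N$ wherever $u>0$.

**Proposition 8.** *Let $N\ge1$, $u\in\mathcal U_N$ and $0<t<1$. Then $M_u(t)\ge M_W(t)$, with equality only if $u$ is a rotation of $W=\lambda^{-N}$.*

*Proof.* For a given $N$, the proposition implies that
$$
(N+1)\int_Eu\,dm\le1-(1-a)^{N+1}\qquad\text{if } m(E)=a\in(0,1), \tag{10}
$$
again with equality only for rotations of $W$. To see this, take $t=(1-a)^N$ in
$$
\int_Eu\,dm\le ta+\int(u-t)_+\,dm=ta+\frac1{N+1}-M_u(t).
$$
For $N=0$ we have $u=1$, and (10) is trivial. We proceed by induction.

Given $u\in\mathcal U_N$ with $N\ge1$, define
$$
\tilde u:=N^{-2}\lambda^{1-N}\sum_j\big(|f_j'|^2+|Nf_j-zf_j'|^2\big).
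$$
Differentiating $\lambda^{-N}|f_j|^2$ gives
$$
N\tilde u=(N+1)u+N^{-1}Lu. \tag{11}
$$
Hence $\tilde u\in\mathcal U_{N-1}$, and the map $u\mapsto\tilde u$ commutes with rotations.

The function $D=M_u-M_W$ vanishes at $0$ and $1$. Suppose that it is not positive throughout $(0,1)$. Then it has a minimum point $t\in(0,1)$ with $D(t)\le0$. The one-sided derivatives there give
$$
m(\{u\ge t\})\le\mu_W(t)\le m(\{u>t\}).
$$
So $E:=\{u>t\}$ has measure $a=\mu_W(t)$, that is, $t=(1-a)^N$. It follows that
$$
(N+1)\int_Eu\,dm=1-(1-a)^{N+1}-(N+1)D(t). \tag{12}
$$

On the sphere, the integration by parts leading to (6) yields (6) with "$\le$" whenever $b\ge0$. Let $b=\delta^{-1}\mathbb 1_{(t,t+\delta)}$, with primitive $B$, and apply this inequality to $s\,b(s)$:
$$
\int B(u)\,Lu\,dm=-\int b(u)\,\lambda^2|\bar\partial u|^2\,dm\ge-\frac N\delta\int_t^{t+\delta}s\,\mu_u(s)\,ds .
$$
Letting $\delta\to0$, we find $\int_ELu\,dm\ge-Nta$. Together with (11) and (12), this gives
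$$
N\int_E\tilde u\,dm\ge1-(1-a)^N-(N+1)D(t).
$$
By (10) for $N-1$, we conclude that $D(t)=0$ and that $\tilde u$ gives equality in (10). In particular, $D\ge0$.

It remains to identify $u$. If $N\ge2$, the induction hypothesis gives $\tilde u=\lambda^{1-N}$ after a rotation. The polynomials $f_j'$ and $Nf_j-zf_j'$ are then bounded, hence constant. So each $f_j$ is constant and $u=W$.

If $N=1$, then after a rotation $u=\frac12+\gamma x_3$, where $x_3=(1-|z|^2)/\lambda$ and $0\le\gamma\le\frac12$. Since $x_3$ is uniformly distributed on $[-1,1]$, the left side of (12) is at most $a+2\gamma a(1-a)$. The right side equals $a+a(1-a)$. Thus $\gamma=\frac12$ and $u=W$. ∎

## 4. Proof of the main results

*Proof of Theorem 1 and Corollary 2.* We use the standard analytic realizations of the four families; see [Pe]. In each case there is a bijection $\xi\mapsto w$ from $X$ onto $\Omega$ (for SU(2), onto the Riemann sphere) that carries $\nu$ to $c\,m$. There is also a unitary map onto $\mathcal H$ that sends each $\psi_\xi$ to $F_w$, up to a phase.

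For SU(2) and SU(1,1), the space $\mathcal H$ with $N=2J$ or $N=2K$ is the usual model of the representation. The label $w$ is the stereographic coordinate of $\omega$ or the point $z$, respectively.

For the Heisenberg group and the affine group, take
$$
w=\frac{q-ip}{\sqrt{2\hbar}}\qquad\text{and}\qquad w=\frac{a+ib-1}{a+ib+1},
$$
respectively. Then $dp\,dq=2\pi\hbar\,dm$ and $a^{-2}da\,db=4\pi\,dm$. A Gaussian integral in the first case and a Gamma integral in the second show that $\langle\psi_\xi,\psi_{\xi'}\rangle=\langle F_w,F_{w'}\rangle$, after each $\psi_\xi$ is multiplied by a suitable phase. Both families span dense subspaces, so this defines the unitary map.

If $f$ is the image of $\psi$, then $|\langle\psi_\xi,\psi\rangle|^2=|f(w)|^2W(w)$. Hence Theorem 1 follows from Theorem 3, and Corollary 2 from Corollary 7. ∎
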